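\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exm}{Example}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qz}{\mathbb{Q}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Congruence tables and rational modular data]{Congruence multiplication tables and rational modular data without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cuntz's theorem that congruence multiplication
tables exist precisely in the dimensions different from $2,3,5,6$.
The tables come from symmetric integer matrices preserving a Lorentzian form,
their structure constants are integers for a formal reason, and one parity
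argument excludes the four exceptions. We also prove by hand his result that,
in dimensions $2$ to $12$, a modular datum with rational $S$-matrix has the
$S$-matrix of the quantum double of $\Zz/2\Zz$ or $S_3$, up to the order of
the columns.
\end{abstract}

\maketitle

\section{Introduction}

A Fourier matrix is a symmetric unitary matrix $S$ with positive first column
for which Verlinde's formula gives integers. Together with a suitable diagonal
matrix $T$ it forms a modular datum. Cuntz \cite{C} enumerated the rational
Fourier matrices of dimension at most $12$, using about a week of computer time,
and drew two conclusions. The first, which is the theorem of his paper
(\cite{C}, Theorem 4.7), concerns the matrices satisfying a certain congruence:
these \emph{congruence multiplication tables} exist in dimension $n$ if and
only if $n\ne 2,3,5,6$. The second is that only two nontrivial matrices of the
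list, up to the order of their columns, belong to a modular datum.

We prove both statements without the enumeration. The proof of the theorem
occupies Section \ref{cmt}. In \cite{C}, the machine supplies tables in the
dimensions $4,7,8,\ldots,12$ and excludes the exceptional dimensions, and a
construction raising the dimension by $6$ does the rest. Our starting point is
that the congruence already forces the structure constants to be integers,
which answers question (8) of \cite{C}, Section 7. What remains is to find
symmetric integer matrices preserving the form $x_1^2-x_2^2-\cdots-x_n^2$,
subject to a divisibility condition on the first row. Such matrices can be
written down as products of reflections, and only their first rows have to be
computed.

The second statement is proved in Section \ref{rat}, which is independent of
Section \ref{cmt}. It takes an elementary case analysis of the rows of small
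norm. As in \cite{C}, negative structure constants are allowed throughout.
We do not reproduce the full list in the appendix of \cite{C}, and no result of
that paper is used. We close with some questions.

The closest later work known to us is the following. Singh \cite{S} treats
integral Fourier matrices up to dimension $5$ by means of $C$-algebras; this
does not reach dimension $6$ or the existence statement. Alekseyev, Bruns,
Palcoux and Petrov \cite{ABPP}, and Ng, Rowell and Wen \cite{NRW}, classify
integral modular data (in their sense, which does not require $S$ to be
rational) up to dimension $13$ and $12$ respectively. They use computers, and
they assume nonnegative structure constants and further properties of modular
categories. The equation $\sum 1/m_j^2=1$ below is also the point of departure
in \cite{C} and \cite{ABPP}. The origins of our constructions are given in
Remark \ref{credit}.

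\section{Modular data}

The definitions are those of \cite{C}, restricted to rational $S$.

\begin{defi}
A {\bf rational Fourier matrix} of dimension $n$ is a symmetric matrix
$S\in\Qz^{n\times n}$ with $S^2=1$ and $S_{i1}>0$ for all $i$, whose
{\bf structure constants}
\[ N_{ij}^l:=\sum_k \frac{S_{ki}S_{kj}S_{kl}}{S_{k1}} \]
are integers. If $T$ is a complex diagonal matrix of finite order with
$(ST)^3=S^2$, then $(S,T)$ is a {\bf rational modular datum}.
\end{defi}

We will always write
\[ m_i:=1/S_{i1},\qquad w:=m_1,\qquad s_{ij}:=m_iS_{ij},\qquad
   g_j:=s_{1j}=w/m_j, \]
and $X_m:=\{j\mid m_j=m\}$. `Row $i$' means the $i$-th row of $s$.
These rows are pairwise orthogonal and begin with $s_{i1}=1$. In particular,
\begin{equation}\label{orth}
\sum_j \frac1{m_j^2}=1,\qquad \sum_j s_{ij}^2=m_i^2,\qquad
\sum_j \frac{s_{ij}}{m_j}=0\ \mbox{ if } i\ne 1.
\end{equation}

\begin{lem}\label{basic}
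Let $S$ be a rational Fourier matrix of dimension $n>1$. Then all $s_{ij}$,
$g_i$ and $m_i$ are integers, and $m_i\ge 2$. If $m_i$ and $m_j$ are coprime,
then $s_{ij}=0$.
\end{lem}
\begin{proof}
The rational numbers $s_{1i},\ldots,s_{ni}$ are the eigenvalues of the integer
matrix
\[ N_i:=(N_{ij}^l)_{j,l}=S\diag(s_{1i},\ldots,s_{ni})S, \]
so they are integers. By (\ref{orth}), $m_i^2$ is an integer greater than $1$,
hence so is the rational number $m_i$. Since $s_{i1}=1$, we have
$|s_{ij}|<m_i$. The last assertion now follows from $m_js_{ij}=m_is_{ji}$.
\end{proof}

The matrices $s$ obtained in this way are exactly the `integral Fourier
matrices' of \cite{C} whose size $d_1=w^2$ is a square. The $g_i$ are their
degrees and the $m_i^2$ their norms.

\section{Congruence multiplication tables}\label{cmt}

\subsection{The structure constants}

\begin{defi}
Let $S$ be a rational Fourier matrix. Then $s$ is a
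{\bf congruence multiplication table} if $g_is_{ij}\equiv g_ig_j \pmod w$ for
all $i,j$. Since $g_is_{ij}=wS_{ij}$, this says that
\[ c_{ij}:=S_{ij}-\frac{g_ig_j}{w}\in\Zz \quad\mbox{for all } i,j. \]
\end{defi}

\begin{lem}\label{auto}
Let $S$ be a rational symmetric matrix with $S^2=1$ and positive first column.
If all $s_{ij}$ and $c_{ij}$ are integers, then so are all $N_{ij}^l$.
\end{lem}
\begin{proof}
Insert $c_{ki}=S_{ki}-g_iS_{k1}$ and use $S^2=1$ to get
\[ \sum_k c_{ki}c_{kj}s_{kl}
   =N_{ij}^l-g_i\delta_{jl}-g_j\delta_{il}+g_ig_j\delta_{1l}. \qedhere \]
\end{proof}

\subsection{Tables from Lorentzian matrices}

Let $J:=\diag(1,-1,\ldots,-1)$.

\begin{defi}
A {\bf type} of dimension $n$ is a row $(w;h)=(w;h_2,\ldots,h_n)$ of positive
integers which is the first row of a symmetric matrix $M\in\Zz^{n\times n}$
with $MJM^T=J$.
\end{defi}

\begin{prop}\label{exchange}
If $(w;h)$ is a type of dimension $n$ and all $h_i$ divide $w$, then there is a
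congruence multiplication table of dimension $n$.
\end{prop}
\begin{proof}
Regard $h$ as a column and put
\[ M=\begin{pmatrix} w & h^T\\ h & A\end{pmatrix},\qquad
   S:=\frac1w\begin{pmatrix} 1 & h^T\\ h & hh^T-wA\end{pmatrix}. \]
The equation $MJM^T=J$ reads $h^Th=w^2-1$, $Ah=wh$, $A^2=1+hh^T$. Hence
\[ (hh^T-wA)h=-h,\qquad (hh^T-wA)^2=w^2\cdot 1-hh^T, \]
and so $S^2=1$. For this symmetric matrix $S$ we have $g=(1,h_2,\ldots,h_n)$,
and each $c_{ij}$ is $0$ or an entry of $-A$. As $m_i=w/g_i$ is an integer, so
is $s_{ij}=g_j+m_ic_{ij}$. Now apply Lemma \ref{auto}.
\end{proof}

\begin{lem}\label{seeds}
The following are types, of dimensions $1,3,4,6,8$:
\[ (1),\quad (3;2,2),\quad (2;1,1,1),\quad (3;2,1,1,1,1),\quad
   (6;3,2,2,2,2,3,1). \]
\end{lem}
\begin{proof}
For the first two, take $M=(1)$ and
$M=\left(\begin{smallmatrix}3&2&2\\2&1&2\\2&2&1\end{smallmatrix}\right)$.
For the others, take the first $k=1$, $2$ or $5$ of the sets
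\[ \{1,2,3\},\quad \{1,4,5\},\quad \{2,4,6\},\quad \{3,5,6\},\quad \{1,6,7\}, \]
any two of which have exactly one point in common. Let $B$ be their incidence
matrix (one column for each set, one row for each point of their union), with a
row of ones added on top. Then $B^TJB=-2\cdot 1$, so $M:=J+BB^T$ satisfies
$MJM^T=J$. The first row of $M$ consists of $k+1$, followed by the number of
sets through each point.
\end{proof}

\begin{lem}\label{product}
If $(u;b)$ and $(w;h)$ are types, then so is $(u^2w;\,uwb,\,uh,\,b)$.
\end{lem}
\begin{proof}
Use the index set $\{1\}\sqcup I_1\sqcup I_2\sqcup I_3$, where $I_1,I_2,I_3$
have the lengths of $b,h,b$. Let $M_1,M_2,M_3$ be the matrices belonging to
$(u;b)$, $(w;h)$, $(u;b)$, with $M_k$ placed on $\{1\}\cup I_k$ and extended by
the identity. Let $P$ be the permutation matrix exchanging $I_1$ and $I_3$, so
that $PM_k=M_{4-k}P$. All four matrices are symmetric and preserve $J$. Thus
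$M:=M_1M_2M_3P$ preserves $J$, and $M^T=PM_3M_2M_1=M$. The first rows of $M_1$,
$M_1M_2$ and $M_1M_2M_3$ are
\[ (u;b,0,0),\qquad (uw;b,uh,0),\qquad (u^2w;b,uh,uwb), \]
and $P$ exchanges the outer blocks.
\end{proof}

\subsection{The dimensions}

\begin{thm}[Cuntz]\label{main}
A congruence multiplication table of dimension $n$ exists if and only if
$n\notin\{2,3,5,6\}$.
\end{thm}
\begin{proof}
For $n=1,4,8$, apply Proposition \ref{exchange} to the types of Lemma
\ref{seeds}. Call a type $(w;h)$ \emph{good} if all $h_i$ divide $2w$. From a
good type of dimension $n$, Lemma \ref{product} with $(u;b)=(3;2,2)$ and
$(2;1,1,1)$ produces the types
\[ (9w;\,6w,6w,\,3h,\,2,2)\qquad\mbox{and}\qquad (4w;\,2w,2w,2w,\,2h,\,1,1,1) \]
of dimensions $n+4$ and $n+6$. The first is good again. Starting from the
dimensions $1,3,4,6$, we thus get good types in every dimension $n\ne2$. The
second satisfies the hypothesis of Proposition \ref{exchange}. This gives tables
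in dimension $7$ and in all dimensions greater than $8$.

Conversely, let $S$ be any rational Fourier matrix with $1<n\le6$. If $w=2$,
then all $m_j$ equal $2$ and $n=4$. Suppose that $w>2$. Since
$\frac24+\frac49<1$ and $1\notin X_2$, equation (\ref{orth}) gives $|X_2|=3$ and
\[ \sum_{j\notin X_2} g_j^2=(w/2)^2. \]
This sum has at most three terms, one of which is $g_1^2=1$. Reducing modulo
$4$, we see that $w/2$ is odd and that the other terms are even. Therefore $m_j$
is odd for $j\notin X_2\cup\{1\}$, and by Lemma \ref{basic} a row $x\in X_2$
vanishes at all these $j$. Then $0=\sum_j s_{xj}g_j\equiv 1 \pmod{w/2}$, a
contradiction.
\end{proof}

\begin{exm}
The type $(1)$ leads to $(9;6,6,2,2)$, and this leads to a table of dimension
$11$ with $w=36$ and degrees $1,1,1,1,4,4,12,12,18,18,18$.
\end{exm}

\begin{rem}\label{credit}
Up to signs, the passage from $M$ to $S$ is the exchange operator between
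$J$-orthogonal and orthogonal matrices (see \cite{H}). The matrices $MJ$ of
Lemma \ref{seeds} are products of the classical reflections in vectors of the
shapes $(1;1,1)$ and $(1;1,1,1)$. The latter are familiar from quadratic Cremona
transformations (see \cite{D}, Chapter 7), and the five sets are lines of the
Fano plane. For $(u;b)=(2;1,1,1)$, Lemma \ref{product} is the construction
$s\mapsto s^{+6}$ of \cite{C} in other coordinates, and the idea of applying it
to matrices which are not themselves integral also appears there. The general
case imitates the wreath product of association schemes.
\end{rem}

\section{Rational modular data up to dimension 12}\label{rat}

\begin{exm}\label{doubles}
The quantum doubles of $\Zz/2\Zz$ and $S_3$ (see \cite{CGR}) give rational
modular data whose matrices $s$ are
\[ \left(\begin{smallmatrix}
1&1&1&1\\ 1&1&-1&-1\\ 1&-1&1&-1\\ 1&-1&-1&1
\end{smallmatrix}\right),\qquad
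\left(\begin{smallmatrix}
1&1&3&3&2&2&2&2\\
1&1&-3&-3&2&2&2&2\\
1&-1&1&-1&0&0&0&0\\
1&-1&-1&1&0&0&0&0\\
1&1&0&0&2&-1&-1&-1\\
1&1&0&0&-1&2&-1&-1\\
1&1&0&0&-1&-1&-1&2\\
1&1&0&0&-1&-1&2&-1
\end{smallmatrix}\right). \]
Here $T=\diag(1,1,1,-1)$ and $T=\diag(1,1,1,-1,1,1,\zeta,\zeta^2)$, with $\zeta$
a primitive third root of unity.
\end{exm}

Until the final theorem, $(S,T)$ is a rational modular datum with $n\le12$ and
$w>2$. We use (\ref{orth}) and Lemma \ref{basic} freely.

\subsection{Conditions on a single row}

The $(i,i)$ entries of $N_i$ and $N_i^2$ are integers, that is,
\begin{equation}\label{mom}
\sum_j m_js_{ij}^3\equiv0 \pmod{m_i^3},\qquad
\sum_j m_j^2s_{ij}^4\equiv0 \pmod{m_i^4}.
\end{equation}
Let $\mu$ be the group of all roots of unity and
$\theta_j:=T_{jj}/T_{11}\in\mu$. The entries $(i,1)$ and $(i,i)$ of
$STS=T^{-1}ST^{-1}$ give
\begin{equation}\label{tw}
\alpha_i:=\sum_j \frac{s_{ij}\theta_j}{m_j}\in\mu,\qquad
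\beta_i:=\sum_j s_{ij}^2\theta_j\in m_is_{ii}\,\mu.
\end{equation}
In particular,
\begin{equation}\label{tri}
\sum_j \frac{|s_{ij}|}{m_j}\ge1.
\end{equation}
Call row $i$ {\bf tight} if equality holds. The first term of $\alpha_i$ is
positive, so every nonzero entry $s_{ij}$ of a tight row has the sign
$\theta_j$. Two such rows cannot be orthogonal. Hence \emph{at most one row is
tight}.

We also need Burnside's well known observation.

\begin{lem}\label{burn}
If a mean of roots of unity with positive rational weights is an algebraic
integer, then it is zero or all the roots are equal.
\end{lem}
\begin{proof}
If the roots are not all equal, then all Galois conjugates of the mean have
absolute value less than $1$. Their product is an integer, hence zero.
\end{proof}

\subsection{Rows of norm 4}

\begin{lem}\label{two}
The set $X_2$ is not empty.
\end{lem}
\begin{proof}
Suppose that it is. As $12/16<1$, there is an $x\in X_3$, and we may take
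$x\ne1$ (if $w=3$, then all $m_j$ equal $3$). Since $\sum_j s_{xj}^2=9$ and
$\sum_j s_{xj}g_j=0$, some $g_j$ is even, so $w$ is even. Since $s_{x1}g_1=1$,
there is a $k\ne1$ with $s_{xk}g_k$ odd. Then $m_1$ and $m_k$ are multiples of
$6$, and of $12$ if $X_4\ne\emptyset$. Because
\[ \tfrac79+\tfrac3{16}+\tfrac2{144}<1,\qquad
   \tfrac79+\tfrac3{25}+\tfrac2{36}<1, \]
we must have $|X_3|=8$. At most four indices remain, among them $1$, and their
$g_j^2$ add up to the even square $(w/3)^2$. So there are four, their $g_j$ are
odd, and $w\equiv2\pmod4$. Their $m_j$ are then at least $6$, and by
(\ref{orth}) equal to $6$.

Fix any $x\in X_3$ and put $\sigma:=\sum_{j\in X_6}s_{xj}$ and
$\tau:=\sum_{j\in X_6}s_{xj}^2$. The sum of row $x$ is odd and
$\sigma=-2\sum_{j\in X_3}s_{xj}$. So $\sigma\equiv2\pmod4$, and $\tau$ is even
and positive. The number $e$ of entries $\pm2$ in the row is at most $1$, as
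otherwise $s_{x1}$ would be its only odd entry. By (\ref{mom}), $9$ divides
\[ \sum_j s_{xj}^4+3\sum_{j\in X_6}s_{xj}^4\equiv 12e+3\tau \pmod 9, \]
so $3$ divides $\tau+e$. With $\tau\le4+3e$ this leaves $\tau=2$, and then
$\sigma=2$.

Thus each of the eight rows in $X_3$ has the entries $1,0,0$ in some order on
$X_6\setminus\{1\}$. One of these three columns, say $y$, receives $r\ge3$ ones.
On $X_3$, row $y$ consists of $r$ entries $2$ and zeros, so its four entries on
$X_6$ add up to $-4r$. Its norm is therefore at least $4r^2+4r>36$, which is
absurd.
\end{proof}

A row $x\in X_2$ has four nonzero entries. They are $\pm1$ and lie in columns
with even $m_j$. We call the list of the four numbers $s_{xj}m_j$, in any order,
its {\bf pattern}.

\begin{lem}\label{pattern}
A row $x\in X_2$ which is not tight has the pattern $(w,-w,2,-2)$, and there is
such a row. A tight row $x\in X_2$ vanishes on $X_2\setminus\{x\}$.
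\end{lem}
\begin{proof}
The positive terms of $\sum_j s_{xj}/m_j=0$ include $1/w$, and by (\ref{tri})
their sum is at least $\frac12$. If it is greater, then there are two terms of
each sign, among them $\frac12$ and $-\frac12$. This gives $(w,-w,2,-2)$. If it
equals $\frac12$, then the row is tight and its pattern is one of
\[ (4,4,-4,-4),\quad (6,6,6,-2),\quad (8,8,4,-2),\quad (12,6,4,-2). \]
By (\ref{mom}) the sum of a pattern is divisible by $8$, which excludes the last
two. For the second we have $\beta_x=\sum_j s_{xj}=2$, so $s_{xx}\ne0$ by
(\ref{tw}). This proves the assertion on tight rows.

If all rows in $X_2$ are tight, then $X_2=\{x\}$ and $w\in\{4,6\}$. For $w=4$ we
would get $n=13$. For $w=6$ we have $4|X_3|+|X_6|=27$, so $|X_3|=6$ and
$|X_6|=3$. A row in $X_3$ vanishes at $x$. Being orthogonal to the rows $x$ and
$1$, it has sum zero on $X_6$ and on $X_3$. But its norm $9$ is odd.
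\end{proof}

\begin{prop}\label{shape}
After renumbering, $m_2=w$, $m_3=m_4=2$, $\theta_2=1$, and the rows $3$ and $4$
are
\[ (1,-1,\varepsilon,-\varepsilon,0,\ldots,0),\qquad
   (1,-1,-\varepsilon,\varepsilon,0,\ldots,0) \]
with $\varepsilon=\pm1$. We have $s_{j2}=1$ for $j\ne3,4$. The number $q:=w/2$
is odd, the set $Z:=\{5,\ldots,n\}$ has $4$ or $8$ elements, and $m_j$ divides
$q$ for $j\in Z$.
\end{prop}
\begin{proof}
Take a row $x\in X_2$ which is not tight. We may assume that it has the entries
$1,-1,1,-1$ in the columns $1,2,y,z$, where $m_2=w$ and $\{y,z\}=\{3,4\}\subseteq
X_2$. By (\ref{tw}),
\[ \alpha_x+\tfrac12\beta_x-\theta_y
   =\left(\tfrac12+\tfrac1w\right)+\left(\tfrac12-\tfrac1w\right)\theta_2 \]
is an algebraic integer, so $\theta_2=1$ by Lemma \ref{burn}. Now $|\alpha_x|=1$
gives $\theta_z=-\theta_y$, hence $\beta_x=2$ and $s_{xx}\ne0$. So we may take
$x=3$, and row $3$ is as stated. Since $s_{43}=-\varepsilon$, row $4$ is not
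tight either, and the same argument gives $s_{44}\ne0$. Its pattern shows that
$s_{44}=\varepsilon$, and orthogonality to row $3$ gives $s_{42}=-1$.

In terms of the standard basis, $S(e_3+e_4)=e_1-e_2$. Thus $S(e_1-e_2)=e_3+e_4$,
so $S_{j2}=S_{j1}$ for $j\ne3,4$. For $j\in Z$ it follows that $g_j/2=N_{33}^j$
is an integer, and (\ref{orth}) becomes
\[ q^2=1+2\sum_{j\in Z}(g_j/2)^2. \]
So $q$ is odd, and so are its factors $m_j$ and $g_j/2$. Reduction modulo $8$
shows that $4$ divides $|Z|$, and $Z\ne\emptyset$ because $q>1$.
\end{proof}

\subsection{The remaining rows}

A row $i\in Z$ begins with $1,1,0,0$. So (\ref{orth}) now reads
\begin{equation}\label{red}
\frac1{2q^2}+\sum_{j\in Z}\frac1{m_j^2}=\frac12,\qquad
\sum_{j\in Z}s_{ij}^2=m_i^2-2,\qquad
\frac1q+\sum_{j\in Z}\frac{s_{ij}}{m_j}=0.
\end{equation}
Since $m_i^2-2\equiv7\pmod8$, each row $i\in Z$ has at least four nonzero
entries on $Z$.

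\begin{prop}\label{twelve}
We have $|Z|=4$.
\end{prop}
\begin{proof}
Suppose that $|Z|=8$. Then $q\ge5$, and
$\frac1{50}+\frac29+\frac6{25}<\frac12<\frac59$ shows that $|X_3|$ is $3$ or
$4$. Fix $x\in X_3$, put $Y:=Z\setminus X_3$, and let $p$ be the least $m_j$
with $j\in Y$. If $|X_3|=4$, then
\begin{equation}\label{eighteen}
\frac1{2q^2}+\sum_{j\in Y}\frac1{m_j^2}=\frac1{18},
\end{equation}
so $p\le9$. This leaves three cases.

\smallskip\noindent
\emph{Case 1: $|X_3|=4$ and $p=9$.}
Then $q=9$ and $Y=X_9$. Row $x$ does not vanish on $X_3$, for otherwise the sum
in (\ref{tri}) would be $\frac69$. By (\ref{mom}), $9$ divides
$\sum_{j\in X_3}s_{xj}^4$, so the absolute values on $X_3$ are $2,1,1,0$. By
(\ref{red}) the entries are, up to order, $\pm(2,-1,-1,0)$ on $X_3$ and
$(-1,0,0,0)$ on $Y$. Then $\sum_j m_js_{xj}^3=36-9\pm18$ is not divisible by
$27$, contrary to (\ref{mom}).

\smallskip\noindent
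\emph{Case 2: $|X_3|=4$ and $p\in\{5,7\}$.}
A row $f\in X_p$ vanishes on $X_3$, hence nowhere on $Y$. So all $m_j$ with
$j\in Y$ are odd multiples of $p$, and $q\ge3p$. With $r:=|X_p|$, equation
(\ref{eighteen}) gives $18r<p^2\le16r+9$. Hence $p=5$ and $r=1$, and since
equality holds, $q=15$ and $Y\setminus\{f\}=X_{15}$. The squares of the entries
of row $f$ on $Y$ add up to $23$, so their absolute values are $3,3,2,1$. Now
(\ref{tri}) says $10+2|s_{ff}|\ge15$, so $|s_{ff}|=3$. In the last equation of
(\ref{red}), the term $\pm\frac9{15}$ would have to be cancelled by terms of
total absolute value $\frac7{15}$.

\smallskip\noindent
\emph{Case 3: $|X_3|=3$.}
There is a $y\in Y$ with $s_{xy}\ne0$. So $3$ divides $m_y$, and
$q\ge m_y\ge9$. Since
$\frac1{162}+\frac1{81}+\frac3{25}+\frac1{49}<\frac16$, the other four elements
of $Y$ lie in $X_5$. Thus $\frac1{2q^2}+\frac1{m_y^2}=\frac1{150}$, whence
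$150<m_y^2\le225$ and $m_y=q=15$. By (\ref{red}), $s_{xy}\equiv-1\pmod5$, so
$s_{xy}=-1$.

Let $f\in X_5$. Orthogonality to row $x$ gives $s_{fy}=2$. The entries of row
$f$ on $X_5$ therefore have sum $-1$ and sum of squares $19$, so they are
$(-4,1,1,1)$ or $(3,-3,-1,0)$ in some order. The latter would give
$\sum_j m_js_{fj}^3=175$, contrary to (\ref{mom}). Let $k$ be the position of
the entry $-4$, and $\rho:=1+\sum_{j\in X_5}\theta_j$. Then
\[ 5\alpha_f=\frac{1+2\theta_y}{3}+\rho-1-5\theta_k. \]
Lemma \ref{burn} gives $\theta_y=1$, so $\alpha_f=\rho/5-\theta_k$. As
$\alpha_f\ne0$, the five terms of $\rho$ are not all equal, and the same lemma
gives $\rho=0$. Hence $\beta_f=5(1+3\theta_k)$, and
$|s_{ff}|=|1+3\theta_k|\ge2$ by (\ref{tw}). This forces $k=f$ and $\theta_f=1$.
Since $f\in X_5$ was arbitrary, $\rho=5$, a contradiction.
\end{proof}

\begin{thm}[Cuntz]\label{second}
Let $(S,T)$ be a rational modular datum of dimension $n$ with $2\le n\le12$.
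Up to a permutation of the columns and a renumbering of the indices, $S$ is the
$S$-matrix of the quantum double of $\Zz/2\Zz$ or of $S_3$.
\end{thm}
\begin{proof}
If $w=2$, then $n=4$ and all entries of $s$ are $\pm1$. Orthogonality gives the
first matrix of Example \ref{doubles}.

If $w>2$, then $|Z|=4$ by Proposition \ref{twelve}, and (\ref{red}) forces $q=3$
and $Z=X_3$. The entries on $Z$ of a row $i\in Z$ have sum $-1$ and sum of
squares $7$, so they are $(2,-1,-1,-1)$ or $(-2,1,1,-1)$ in some order. The
latter would give $\sum_j m_js_{ij}^3=-9$, contrary to (\ref{mom}). The four
rows are distinct, so their entries $2$ lie in different columns. All other
entries of $s$ are determined by Proposition \ref{shape} and the symmetry of
$S$, and we obtain the second matrix of Example \ref{doubles}.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Which rows $(w;h)$ with all $h_i$ dividing $w$ are types? This is a
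version of the question in \cite{C} on the degrees of congruence multiplication
tables.
\item Which congruence multiplication tables belong to a modular datum? Is
there one in a dimension greater than $8$?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{ABPP} M.~A. Alekseyev, W.~Bruns, S.~Palcoux and F.~V. Petrov,
\emph{Classification of integral modular data up to rank 13}, arXiv:2302.01613.

\bibitem{CGR} A.~Coste, T.~Gannon and P.~Ruelle,
\emph{Finite group modular data}, Nuclear Phys. B \textbf{581} (2000), 679--717.

\bibitem{C} M.~Cuntz, \emph{Integral modular data and congruences},
J. Algebraic Combin. \textbf{29} (2009), 357--387; arXiv:math/0611233.

\bibitem{D} I.~V. Dolgachev, \emph{Classical algebraic geometry: a modern view},
Cambridge University Press, 2012.

\bibitem{H} N.~J. Higham, \emph{$J$-orthogonal matrices: properties and
generation}, SIAM Rev. \textbf{45} (2003), 504--519.

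\bibitem{NRW} S.-H. Ng, E.~C. Rowell and X.-G. Wen,
\emph{Classification of modular data up to rank 12}, arXiv:2308.09670.

\bibitem{S} G.~Singh, \emph{Classification of non-homogeneous Fourier matrices
associated with modular data up to rank 5}, arXiv:1610.05763.

\end{thebibliography}

\end{document}
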